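\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{que}[thm]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\fkn}{\mathfrak{n}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\sfD}{\mathsf{D}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
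\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[Ulrich modules over Gorenstein rings]{Ulrich modules over Gorenstein rings of almost minimal multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a complete Gorenstein local ring has an Ulrich module whenever its multiplicity is at most its codimension plus two. In particular, Ulrich modules exist over all three-dimensional rational Gorenstein singularities, including the quotient singularities defined by finite subgroups of $\SL(3)$. We also discuss the number of indecomposable Ulrich modules, and show by examples that the bound on the multiplicity, the Gorenstein hypothesis and the dimension three are all sharp.
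\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\fkm,\Bbbk)$ be a $d$-dimensional Cohen-Macaulay (= CM) local ring. The minimal number of generators $\mu_R(M)$ of a maximal Cohen-Macaulay (= MCM) module $M$ never exceeds its multiplicity $\rme(M)$. This paper is about the modules that reach this bound.

\begin{dfn}[\cite{Ulr,BHU}]
An \emph{Ulrich module} is a non-zero MCM $R$-module $M$ with $\mu_R(M)=\rme(M)$.
\end{dfn}

Ulrich \cite{Ulr} asked whether every CM local ring has such a module. For rings that are not assumed to be graded, the main positive results are the following:
\begin{itemize}
\item[$\cdot$] Rings of dimension at most one \cite{BHU}.
\item[$\cdot$] Rings of minimal multiplicity, that is, $\rme(R)=\codim R+1$ \cite{BHU}.
\item[$\cdot$] Hypersurfaces and, more generally, strict complete intersections \cite{HUB}.
\item[$\cdot$] Complete rings of dimension two such that $\Proj(\gr_\fkm R)$ is geometrically reduced \cite{IMW2}.
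\end{itemize}
Here $\codim R=\mu_R(\fkm)-d$. In general the answer is negative. Following the non-CM examples of Yhee \cite{Yhe}, Iyengar, Ma, Walker and Zhuang \cite{IMWZ} found two-dimensional Gorenstein normal domains without Ulrich modules. The parallel question for projective varieties \cite{ESW} also has a negative answer \cite{Ang}. The problem is therefore to locate the border between existence and non-existence.

Rational surface singularities have minimal multiplicity, so high syzygies of $\Bbbk$ are Ulrich modules over them. For cyclic quotient surface singularities, Nakajima and Yoshida \cite{NY} determined all Ulrich modules, which are direct sums of modules of covariants. Neither source of Ulrich modules is available in dimension three. For instance, no syzygy of $\Bbbk$ and no module of covariants is an Ulrich module over the singularity $\frac17(1,2,4)$ (see Example~\ref{ex_124}). This ring is Gorenstein and satisfies $\rme(R)=\codim R+2$. This is the least possible multiplicity for a Gorenstein ring that is not a hypersurface, and such rings were studied by Sally \cite{Sal}. Our main theorem answers Ulrich's question for all of them.

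\begin{thm}[= Theorem~\ref{main}]\label{intro_main}
Let $R$ be a Gorenstein local ring with $\rme(R)\le\codim R+2$. If $\codim R=1$, assume that $R$ is a quotient of a regular local ring. Then $R$ has an Ulrich module.
\end{thm}

The case $\codim R=1$ is due to \cite{HUB}, so the new content is the case $\codim R\ge2$. There is no hypothesis on the dimension, the characteristic or the singular locus, and the tangent cone may be non-reduced. Combining the theorem with the Brian\c{c}on-Skoda theorem, we get the following.

\begin{cor}[= Corollary~\ref{main_cor}]\label{intro_cor}
Every three-dimensional rational Gorenstein singularity has an Ulrich module. The same holds for $\Bbbk[[x,y,z]]^G$, where $G\subset\SL(3,\Bbbk)$ is any finite group whose order is invertible in $\Bbbk$.
\end{cor}

A cyclic quotient surface singularity has only finitely many indecomposable Ulrich modules, and their number is estimated in \cite{NY}. Our rings behave differently.

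\begin{thm}[= Theorem~\ref{thm_number}]
Let $R$ be a Gorenstein local ring with $d\ge2$ and $\rme(R)=\codim R+2\ge4$. Then $R$ has infinitely many non-isomorphic indecomposable Ulrich modules that are locally free on the punctured spectrum.
\end{thm}

One of the Gorenstein rings in \cite{IMWZ} has $\rme(R)=\codim R+3$, so the bound in Theorem~\ref{intro_main} is optimal. We show that the Gorenstein hypothesis there and the dimension in Corollary~\ref{intro_cor} cannot be relaxed either.

\begin{thm}[= Theorem~\ref{thm_sharp}]
Over $\CC$, each of the following classes contains a ring without Ulrich modules:
\begin{itemize}
\item[(1)] CM normal local domains with $\rme(R)=\codim R+2$, of any given dimension $d\ge2$.
\item[(2)] Rational Gorenstein singularities, of any given dimension $d\ge4$.
\end{itemize}
\end{thm}

Thus, in every dimension $d\ge2$, the inequality $\rme(R)\le\codim R+s$ guarantees an Ulrich module over complete CM rings exactly when $s\le1$, and over complete Gorenstein rings exactly when $s\le2$. A rational singularity without Ulrich modules was asked for in \cite[Section~5]{IMWZ}.

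Our Ulrich modules are kernels of homomorphisms
\[
(\Omega^{d+1}\Bbbk)^{\oplus p}\longrightarrow(\Omega^{d}\Bbbk)^{\oplus q}
\]
that are bijective modulo $\fkm$. By the linear version of Hall's marriage theorem, such a homomorphism exists if the Yoneda product on $\Ext_R^*(\Bbbk,\Bbbk)$ is semistable. We prove this semistability for an Artinian reduction of $R$, and then lift it to $R$ one variable at a time.

The paper is arranged as follows. Section~\ref{prelim} collects facts on minimal reductions, semistable pairings and Ext algebras. We prove the existence theorem in Section~\ref{main_sec}. In Section~\ref{further} we count Ulrich modules, give an application to modules of finite projective dimension, and construct the rings without Ulrich modules.

\subsection*{Notations}
Local rings are Noetherian and modules are finitely generated. Residue fields are assumed to be infinite; Remark~\ref{finite_field} removes this assumption from Theorems~\ref{main} and \ref{thm_number}. We write $\ell(-)$ for length and $\Omega^i$ for the $i$-th syzygy in a minimal free resolution. For a local ring $S$ with residue field $\Bbbk$, we put
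\[
\sfE_S^i=\Ext^i_S(\Bbbk,\Bbbk),\qquad \beta_i^S=\dim_\Bbbk\sfE_S^i .
\]
The product in $\sfE_S=\bigoplus_i\sfE_S^i$ is composition in the derived category $\sfD(S)$. Hence right multiplication by an element means precomposition with it.

\section{Preliminaries}\label{prelim}

\subsection{Minimal reductions}
Let $R$ be a CM local ring, let $J=(x_1,\dots,x_d)$ be a minimal reduction of $\fkm$, and put $(A,\fkn)=(R/J,\fkm/J)$. An MCM module $M$ satisfies $\rme(M)=\ell(M/JM)$. Hence, if $M\ne0$,
\begin{equation}\label{criterion}
M\text{ is an Ulrich module}\iff \fkm M=JM .
\end{equation}
The elements $x_i$ are linearly independent modulo $\fkm^2$. So $\dim_\Bbbk\fkn/\fkn^2=\codim R$, and
\[
\rme(R)=\codim R+1+\ell(\fkn^2).
\]

\begin{lem}\label{cube}
Suppose that $R$ is Gorenstein. Then $\rme(R)\le\codim R+2$ if and only if $\fkm^3\subset J$. If this holds and $\codim R\ge2$, then $\fkn^2=\soc A$ and $\rme(R)=\codim R+2$.
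\end{lem}

\begin{proof}
If $\ell(\fkn^2)\le1$, then $\fkn^3=0$. Conversely, if $\fkn^3=0$, then $\fkn^2$ lies in $\soc A$, which has length one. Finally, $\fkn^2=0$ forces $\codim R\le1$.
\end{proof}

\begin{ex}\label{ex_124}
Let $G=\frac17(1,2,4)$ and $R=\CC[[x,y,z]]^G$. On each coordinate plane $G$ acts as $\frac17(1,2)$, whose invariant ring has five generators and multiplicity four. Thus $\fkm$ is minimally generated by $xyz,x^7,y^7,z^7$ and nine monomials in two variables, and $\codim R=10$. We have $\fkm^3\subset J$ (see the proof of Corollary~\ref{main_cor}), so $\rme(R)=12$.

Let $M$ be the module of covariants of a non-trivial character. No minimal monomial generator of $M$ is divisible by $xyz$. Each coordinate plane contributes at most four generators, and the three pure powers are counted twice. Therefore $\mu_R(M)\le9$, and $M$ is not an Ulrich module. By \eqref{poincare} below, $\rank\Omega^{i}\Bbbk=b_{i-1}$ and $\mu_R(\Omega^i\Bbbk)=b_i+b_{i-1}$, where $\sum b_it^i=(1+t)^2/(1-10t+t^2)$. As $b_i<10b_{i-1}$ for $i\ge3$, the syzygies of $\Bbbk$ are not Ulrich modules either.
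\end{ex}

\subsection{Semistable pairings}
Let $V\times\Lambda\to V'$ be a bilinear map of finite-dimensional $\Bbbk$-vector spaces, with $V,V'\neq0$. For a subspace $W\subset V$, let $W\Lambda\subset V'$ be the span of all products. The following is the usual semistability of Kronecker modules \cite{Kin}.

\begin{dfn}
The pairing $V\times\Lambda\to V'$ is \emph{semistable} if every subspace $W\subset V$ satisfies
\[
\frac{\dim W\Lambda}{\dim V'}\ge\frac{\dim W}{\dim V}.
\]
\end{dfn}

A semistable pairing stays semistable if $\Lambda$ is enlarged. Moreover, the induced pairing $V^{\oplus m}\times\Lambda\to V'^{\oplus m}$ is semistable. Indeed, for $W\subset V^{\oplus m}$, let $W_i\subset V$ consist of the $i$-th coordinates of those elements of $W$ whose first $i-1$ coordinates vanish. Then $\dim W=\sum\dim W_i$ and $(W\Lambda)_i\supset W_i\Lambda$.

We use the following linear version of Hall's marriage theorem.

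\begin{thm}[{\cite{FR}, \cite[Theorem~1.5]{IQS}}]\label{hall}
Let $\calB$ be a linear space of $N\times N$ matrices over an infinite field $\Bbbk$. Let $\delta$ be the maximum of $\dim W-\dim W\calB$ over all subspaces $W\subset\Bbbk^N$. Then $\calB\otimes\Mat_n(\Bbbk)$ contains a matrix of rank $n(N-\delta)$ for some $n\ge1$.
\end{thm}

\begin{cor}\label{generic}
Let $V\times\Lambda\to V'$ be semistable, and let $p,q$ be positive integers with $q\dim V\le p\dim V'$. If $n$ is sufficiently divisible, then the matrices $\varphi\in\Mat_{qn\times pn}(\Lambda)$ for which
\[
\cdot\,\varphi\colon V^{\oplus qn}\longrightarrow V'^{\oplus pn}
\]
is injective form a non-empty Zariski open set.
\end{cor}

\begin{proof}
Let $\calB$ be the space of maps $V^{\oplus q}\to V'^{\oplus p}$ given by $\Mat_{q\times p}(\Lambda)$. For $W\subset V^{\oplus q}$, let $W_0\subset V$ be the span of all coordinates of elements of $W$. Then $W\subset W_0^{\oplus q}$ and $W\calB=(W_0\Lambda)^{\oplus p}$. Hence
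\[
\dim W\calB\ge \frac{p\dim V'}{\dim V}\dim W_0\ge q\dim W_0\ge\dim W .
\]
Put $\delta=p\dim V'-q\dim V$, and extend the elements of $\calB$ by zero to $V^{\oplus q}\oplus\Bbbk^\delta$. This gives a space of square matrices for which the maximum in Theorem~\ref{hall} is $\delta$. So an injective $\varphi$ exists for some $n$. Taking block sums, one exists for every multiple of $n$. Injectivity is an open condition.
\end{proof}

\subsection{Change of rings}
The next lemma is classical (cf.\ \cite[Sections~3.3 and 10.2]{Avr}). We include a proof because we need the compatibility with products on both sides.

\begin{lem}\label{change}
Let $(S,\fkm,\Bbbk)$ be a local ring, let $x\in\fkm\setminus\fkm^2$ be a non-zero-divisor, and put $T=S/xS$. Then $\sfE_T$ is a subalgebra of $\sfE_S$, and there are exact sequences
\[
0\longrightarrow\sfE_T^i\longrightarrow\sfE_S^i\overset{\partial}{\longrightarrow}\sfE_T^{i-1}\longrightarrow0
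\]
such that $\partial(ab)=\pm\partial(a)b$ and $\partial(ba)=\pm b\,\partial(a)$ for homogeneous $a\in\sfE_S$ and $b\in\sfE_T$. In particular, $\beta_i^S=\beta_i^T+\beta_{i-1}^T$.
\end{lem}

\begin{proof}
The Koszul dg algebra $K$ of $x$ is quasi-isomorphic to $T$, so $\sfD(T)\simeq\sfD(K)$. For a complex $M$ of $T$-modules, there is a functorial exact sequence of dg $K$-modules
\[
0\to M[1]\to K\otimes_SM\to M\to0 .
\]
We have $\Hom_{\sfD(K)}(K\otimes_SM,N)=\Hom_{\sfD(S)}(M,N)$. Thus we get a long exact sequence
\[
\cdots\to\Ext_T^i(M,N)\to\Ext^i_S(M,N)\overset{\partial}{\to}\Ext_T^{i-1}(M,N)\to\Ext_T^{i+1}(M,N)\to\cdots
\]
whose first map is restriction of scalars. It is natural in $M,N\in\sfD(T)$, and compatible with shifts up to sign. For $M=N=\Bbbk$, naturality gives the two product formulas.

Since $x\notin\fkm^2$, we have $\beta_1^S>\beta_1^T$. So there is $\theta\in\sfE_S^1$ with $\partial\theta=1$. Then $\partial(b\theta)=\pm b$ for $b\in\sfE_T$. Hence $\partial$ is surjective, and the long exact sequence breaks into short ones.
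\end{proof}

\section{Ulrich modules for Gorenstein cases}\label{main_sec}

We first isolate the property of the Ext algebra that produces Ulrich modules.

\begin{dfn}
A local ring $S$ satisfies the \emph{matching condition} if the following hold:
\begin{itemize}
\item[(M1)] All $\beta_i^S$ are positive, and the sequence $(\beta^S_{i+1}/\beta^S_i)_{i\ge0}$ is strictly decreasing.
\item[(M2)] The product $\sfE_S^i\times\sfE_S^1\to\sfE_S^{i+1}$ is semistable for all $i\ge0$.
\end{itemize}
\end{dfn}

Note that (M2) is automatic for $i=0$. We can now state the main theorem.

\begin{thm}\label{main}
Let $R$ be a Gorenstein local ring with $\rme(R)\le\codim R+2$. If $\codim R=1$, assume that $R$ is a quotient of a regular local ring. Then $R$ has an Ulrich module. If $\codim R\ge2$, then this module can be chosen to be locally free of constant rank on the punctured spectrum.
\end{thm}

The theorem follows from the next three propositions.

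\begin{prop}\label{artin}
Let $(A,\fkn)$ be an Artinian Gorenstein local ring with $\fkn^2=\soc A$ and $c=\dim_\Bbbk\fkn/\fkn^2\ge2$. Then $A$ satisfies the matching condition, and $\sum_i\beta_i^At^i=1/(1-ct+t^2)$.
\end{prop}

\begin{prop}\label{ascent}
Let $S$ and $T=S/xS$ be as in Lemma~\ref{change}. If $T$ satisfies the matching condition, then so does $S$.
\end{prop}

\begin{prop}\label{construction}
Let $R$ be a CM local ring of dimension $d\ge1$, and let $J$ be a minimal reduction of $\fkm$. Suppose that $\fkm^3\subset J$ and that $R/J$ satisfies the matching condition. Then there is an exact sequence
\begin{equation}\label{sequence}
0\longrightarrow U\longrightarrow(\Omega^{d+1}\Bbbk)^{\oplus pn}\overset{f}{\longrightarrow}(\Omega^d\Bbbk)^{\oplus qn}\longrightarrow0
\end{equation}
with $p=\beta_d^R$, $q=\beta_{d+1}^R$ and $n\ge1$, such that $f\otimes\Bbbk$ is bijective and $U$ is an Ulrich module.
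\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
If $d=0$, we take $\Bbbk$. If $\codim R=0$, we take $R$. If $\codim R=1$, then $R$ is a hypersurface, and hypersurfaces have Ulrich modules by \cite{HUB}. In the remaining case, Lemma~\ref{cube} and Proposition~\ref{artin} show that Proposition~\ref{construction} applies. The syzygies of $\Bbbk$ are locally free of constant rank on the punctured spectrum, and by \eqref{sequence} so is $U$.
\end{proof}

It remains to prove the propositions. The formula for the Poincar\'e series in the first one is known \cite{Sjo}; we recall the short argument.

\begin{proof}[Proof of Proposition~\ref{artin}]
Write $\sfE=\sfE_A$ and $b_i=\beta_i^A$, and let $F$ be the minimal free resolution of $\Bbbk$. For $i\ge1$, the module $\Omega^i\Bbbk\subset\fkn F_{i-1}$ is killed by $\fkn^2$. It is indecomposable, since $A$ is self-injective.

We claim that $\ell(\Omega^i\Bbbk)=b_i+b_{i-1}$ and $b_i>b_{i-1}$ for all $i\ge1$. This is clear for $i=1$. If it holds for $i$, then $Z=\Omega^{i+1}\Bbbk$ has length $(c+1)b_i-b_{i-1}>1$. Thus $\Bbbk$ is not a direct summand of $Z$, and so $\fkn Z=\soc Z$. We also have $\soc Z=\fkn^2F_i$, because $\fkn^2$ kills $F_i/Z$. Hence $\ell(Z)=b_{i+1}+b_i$, which gives
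\begin{equation}\label{recursion}
b_{i+1}=cb_i-b_{i-1}>b_i .
\end{equation}
This proves the claim and the formula for the Poincar\'e series. It also yields $b_i^2-b_{i-1}b_{i+1}=1$ by induction, and hence (M1).

We turn to (M2). Fix an isomorphism $\fkn/\fkn^2\cong\Bbbk^{\oplus c}$, and consider the exact sequences
\[
0\to\fkn/\fkn^2\overset{\iota}{\to}A/\fkn^2\to\Bbbk\to0,\qquad
0\to\fkn^2\cong\Bbbk\to A\to A/\fkn^2\to0 .
\]
The components $\xi_1,\dots,\xi_c$ of the class of the first sequence form a basis of $\sfE^1$. Let $\varepsilon\in\Ext_A^1(A/\fkn^2,\Bbbk)$ be the class of the second, and let $\eta_1,\dots,\eta_c\in\sfE^1$ be the components of $\varepsilon\iota$. For $y\in\fkn\setminus\fkn^2$, the restriction of $\varepsilon\iota$ to the line spanned by $y$ is the class of
\[
0\to\fkn^2\to Ay+\fkn^2\to\Bbbk\to0 .
\]
This does not split, since $y\notin\soc A$. Therefore $\eta_1,\dots,\eta_c$ also form a basis of $\sfE^1$.

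Let $i\ge1$. Composition with $\varepsilon$ identifies $\sfE^{i-1}$ with $\Ext_A^i(A/\fkn^2,\Bbbk)$. Applying $\Ext_A^*(-,\Bbbk)$ to the first sequence, we obtain a complex
\begin{equation}\label{koszul}
0\longrightarrow\sfE^{i-1}\xrightarrow{\ a\mapsto(a\eta_j)_j\ }(\sfE^i)^{\oplus c}\xrightarrow{\ (a_j)_j\mapsto\sum a_j\xi_j\ }\sfE^{i+1}\longrightarrow0
\end{equation}
that is exact in the middle. Since $b_{i-1}+b_{i+1}=cb_i$, it is exact at both ends as well.

We now prove (M2) by induction on $i$. Given $W\subset\sfE^i$, put
\[
W'=\{a\in\sfE^{i-1}\mid a\sfE^1\subset W\}.
\]
By \eqref{koszul}, the kernel of the surjection $W^{\oplus c}\to W\sfE^1$ is isomorphic to $W'$. As $W'\sfE^1\subset W$, the induction hypothesis gives $\dim W'\le(b_{i-1}/b_i)\dim W$. Thus
\[
\dim W\sfE^1=c\dim W-\dim W'\ge\Big(c-\frac{b_{i-1}}{b_i}\Big)\dim W=\frac{b_{i+1}}{b_i}\dim W. \qedhere
\]
\end{proof}

Condition (M2) is a linear analogue of the normalized matching property of ranked posets. The next argument is modeled on the theorem of Harper \cite{Har} and Hsieh-Kleitman \cite{HK}, which says that this property passes to products of posets with log-concave rank numbers.

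\begin{proof}[Proof of Proposition~\ref{ascent}]
Put $b_i=\beta_i^T$ and $\beta_i=\beta_i^S=b_i+b_{i-1}$. We have $\beta_1/\beta_0>b_1/b_0$. For $i\ge1$, condition (M1) for $T$ gives
\begin{equation}\label{interlace}
\frac{b_i}{b_{i-1}}>\frac{\beta_{i+1}}{\beta_i}>\frac{b_{i+1}}{b_i},
\end{equation}
because the middle term is the mediant of the other two. Hence $S$ satisfies (M1).

Let $W\subset\sfE_S^i$ with $i\ge1$. We set
\[
W_0=W\cap\sfE_T^i,\qquad W_1=\partial W,\qquad u=\frac{\dim W_0}{b_i},\qquad v=\frac{\dim W_1}{b_{i-1}},
\]
and $w=\max\{v-u,0\}$. Then
\[
\dim W=ub_i+vb_{i-1}\le u\beta_i+wb_{i-1}.
\]

The space $W\sfE_S^1\cap\sfE_T^{i+1}$ contains $W_0\sfE_T^1$. By (M2) for $T$, its dimension is at least $ub_{i+1}$. Next, take $\theta\in\sfE_S^1$ with $\partial\theta=1$. By Lemma~\ref{change}, the space $\partial(W\sfE_S^1)$ contains both
\[
\partial(W_0\theta)=W_0\qquad\text{and}\qquad\partial(W\sfE_T^1)=W_1\sfE_T^1 .
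\]
Again by (M2) for $T$, its dimension is at least $\max\{u,v\}b_i=(u+w)b_i$. Adding the two estimates and using \eqref{interlace}, we obtain
\[
\dim W\sfE_S^1\ge u\beta_{i+1}+wb_i\ge\frac{\beta_{i+1}}{\beta_i}(u\beta_i+wb_{i-1})\ge\frac{\beta_{i+1}}{\beta_i}\dim W. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{construction}]
Write $J=(x_1,\dots,x_d)$. By repeated use of Proposition~\ref{ascent}, both $R/x_1R$ and $R$ satisfy the matching condition. Corollary~\ref{generic} gives $n\ge1$ and a matrix $\varphi\in\Mat_{qn\times pn}(\sfE_R^1)$ such that
\begin{equation}\label{bijective}
\cdot\,\varphi\colon(\sfE_R^d)^{\oplus qn}\longrightarrow(\sfE_R^{d+1})^{\oplus pn}
\end{equation}
is injective. Both sides have dimension $pqn$, so this map is bijective. We show that any such $\varphi$ gives a sequence \eqref{sequence}.

Let $F$ be the minimal free resolution of $\Bbbk$. Each $\xi\in\sfE_R^1$ is represented by a chain map $F\to F[1]$, which induces a homomorphism $\Omega^{d+1}\Bbbk\to\Omega^d\Bbbk$. Doing this for all entries of $\varphi$, we get a homomorphism
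\[
f\colon Y=(\Omega^{d+1}\Bbbk)^{\oplus pn}\longrightarrow Z=(\Omega^d\Bbbk)^{\oplus qn}.
\]
Under the identifications $\Hom_R(\Omega^i\Bbbk,\Bbbk)=\Hom_R(F_i,\Bbbk)=\sfE_R^i$, the map $\Hom_R(f,\Bbbk)$ is \eqref{bijective} up to sign. Hence $f\otimes\Bbbk$ is bijective. It follows that $f$ is surjective and that $U=\ker f$ lies in $\fkm Y$. Since $Y$ and $Z$ are MCM, so is $U$.

We check that $U\ne0$. Put $b_i=\beta_i^{R/x_1R}$. As $\beta_i^R=b_i+b_{i-1}$, the module $\Omega^i\Bbbk$ has rank $b_{i-1}$ on the punctured spectrum, which is non-empty. By (M1) for $R/x_1R$,
\[
\rank U=n\big((b_d+b_{d-1})b_d-(b_{d+1}+b_d)b_{d-1}\big)=n(b_d^2-b_{d-1}b_{d+1})>0 .
\]

Finally, put $F'=F_d^{\oplus pn}$. The inclusions $U\subset Y$ and $Y\subset F'$ have MCM cokernels, so they remain injective modulo $J$. In other words, $U\cap JF'=JU$. On the other hand,
\[
\fkm U\subset\fkm^2Y\subset\fkm^3F'\subset JF'.
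\]
Therefore $\fkm U=JU$, and $U$ is an Ulrich module by \eqref{criterion}.
\end{proof}

This completes the proof of Theorem~\ref{main}. For a ring $R$ as in the theorem with $c=\codim R\ge2$, Lemma~\ref{change} and Proposition~\ref{artin} also give
\begin{equation}\label{poincare}
\sum_{i\ge0}\beta_i^Rt^i=\frac{(1+t)^d}{1-ct+t^2}.
\end{equation}

In the next statement we use pseudo-rational rings in the sense of \cite{LT}. They include rational singularities in characteristic zero, and excellent $F$-rational local rings \cite{Smi}.

\begin{cor}\label{main_cor}
The following rings have Ulrich modules:
\begin{itemize}
\item[(1)] A three-dimensional pseudo-rational Gorenstein local ring that is a quotient of a regular local ring.
\item[(2)] The invariant ring $\Bbbk[[x,y,z]]^G$ of a finite group $G\subset\SL(3,\Bbbk)$ whose order is invertible in $\Bbbk$.
\end{itemize}
\end{cor}

\begin{proof}
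If $J$ is a parameter ideal of a $d$-dimensional pseudo-rational local ring, then the integral closure of $J^d$ is contained in $J$ \cite[Theorem~2.1]{LT}. In case (1), this gives $\fkm^3\subset J$ for a minimal reduction $J$ of $\fkm$.

In case (2), the ring $R$ is Gorenstein \cite{Wat}, and it is a direct summand of $S=\Bbbk[[x,y,z]]$. The same result, applied to the regular ring $S$, gives $\fkm^3\subset JS\cap R=J$.

In both cases we conclude by Lemma~\ref{cube} and Theorem~\ref{main}.
\end{proof}

\begin{ex}
Let $R$ be the singularity $\frac17(1,2,4)$ of Example~\ref{ex_124}. By \eqref{poincare}, the Betti numbers of $\Bbbk$ begin with $1,\,13,\,132,\,12\cdot109,\,12\cdot1079$. The modules $\Omega^3\Bbbk$ and $\Omega^4\Bbbk$ have ranks $120$ and $1188$. For a suitable $m$, we get an exact sequence
\[
0\to U\to(\Omega^4\Bbbk)^{\oplus109m}\to(\Omega^3\Bbbk)^{\oplus1079m}\to0
\]
in which $U$ has rank $12m$ and $144m$ generators. We make no claim that this rank is the least possible.
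\end{ex}

\section{Further topics}\label{further}

This section is mainly concerned with two questions.

\begin{que}
How many indecomposable Ulrich modules do the rings in Theorem~\ref{main} have? Can the hypotheses of Theorem~\ref{main} and Corollary~\ref{main_cor} be weakened?
\end{que}

\subsection{Number of Ulrich modules}
The matrix $\varphi$ in our construction varies in an open set. We use this freedom to avoid any prescribed Ulrich module.

\begin{thm}\label{thm_number}
Let $R$ be a Gorenstein local ring with $d\ge2$ and $\rme(R)=\codim R+2\ge4$. For every Ulrich module $V$, there is an Ulrich module $U$ as in \eqref{sequence} such that every homomorphism $U\to V$ has image in $\fkm V$. Consequently, $R$ has infinitely many non-isomorphic indecomposable Ulrich modules that are locally free on the punctured spectrum.
\end{thm}

\begin{proof}
Put $A=R/J$, $c=\codim R$, $b_i=\beta_i^A$ and $\mu=\mu_R(V)$. Since $V$ is an Ulrich module,
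\[
\RHom_R(A,V)\cong(V/JV)[-d]\cong\Bbbk^{\oplus\mu}[-d].
\]
By adjunction, $\Ext_R^{d+i}(\Bbbk,V)\cong(\sfE_A^i)^{\oplus\mu}$. These isomorphisms are compatible, up to sign, with right multiplication by $\sfE_A\subset\sfE_R$. By Proposition~\ref{artin}, the pairing
\begin{equation}\label{second}
\Ext_R^{d+1}(\Bbbk,V)\times\sfE_R^1\longrightarrow\Ext_R^{d+2}(\Bbbk,V)
\end{equation}
is therefore semistable. The two Ext groups have dimensions $\mu b_1$ and $\mu b_2$.

Since $(1+t)^2=(1-ct+t^2)+(c+2)t$, formula \eqref{poincare} shows that
\[
\beta_i^R=(c+2)\sum_{j=0}^{d-2}\binom{d-2}{j}b_{i-1-j}\qquad(i\ge d).
\]
For $i=d$, only $b_1,\dots,b_{d-1}$ occur in the sum. Hence (M1) for $A$ gives $\beta_{d+1}^R/\beta_d^R\le b_2/b_1$, that is, $q\mu b_1\le p\mu b_2$.

Thus Corollary~\ref{generic} applies to \eqref{second} with the same $p,q$ as in Proposition~\ref{construction}. For sufficiently divisible $n$, we choose $\varphi$ in the intersection of the two non-empty open sets. The resulting sequence $0\to U\to Y\overset{f}{\to}Z\to0$ then has the further property that $\Ext_R^1(f,V)$ is injective. So every homomorphism $U\to V$ extends to $Y$. Its image lies in $\fkm V$, because $U\subset\fkm Y$.

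In particular, $U$ and $V$ have no non-zero direct summand in common. Ulrich modules are closed under finite direct sums and non-zero direct summands. Hence no finite list contains all indecomposable Ulrich modules that are locally free on the punctured spectrum.
\end{proof}

\begin{rem}\label{finite_field}
Theorems~\ref{main} and \ref{thm_number} also hold when $\Bbbk$ is finite. The result of \cite{HUB} needs no assumption on $\Bbbk$, so we may suppose that $\codim R\ge2$ and $d\ge1$. The ring $R'=R[t]_{\fkm R[t]}$ satisfies the same hypotheses and has residue field $\Bbbk(t)$. The Ext groups used above commute with this base change.

The conditions on $\varphi$ ask that certain minors do not vanish, and these minors are polynomials over $\Bbbk$ in the coordinates of $\varphi$. The conditions can be met over $\Bbbk(t)$, hence over a finite extension $\Bbbk'$ of $\Bbbk$. By restriction of scalars, they can be met over $\Bbbk$ with $n$ replaced by $n[\Bbbk':\Bbbk]$. The resulting module $U$ is an Ulrich module, because $U\otimes_RR'$ is one.
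\end{rem}

\subsection{Modules of finite projective dimension}
The sequence \eqref{sequence} also determines the class of $U$ in the Grothendieck group. By an argument of Iyengar, Ma and Walker, this proves the inequality of their Length Conjecture \cite{IMW1} for our rings.

\begin{cor}
Let $R$ be a Gorenstein local ring with $\rme(R)=\codim R+2\ge4$. If $N$ is an $R$-module of finite length and finite projective dimension, then $\ell(N)\ge\rme(R)\mu_R(N)$.
\end{cor}

\begin{proof}
If $d=0$, then $N$ is free. Let $d\ge1$. The function $\chi(M)=\sum_i(-1)^i\ell(\Tor^R_i(N,M))$ is additive on short exact sequences, with $\chi(R)=\ell(N)$ and $\chi(\Bbbk)=0$. By \eqref{sequence}, $\chi(U)=(\rank U)\ell(N)$. As $U$ is MCM, we have $\Tor_i^R(N,U)=0$ for $i>0$. Hence
\[
(\rank U)\ell(N)=\ell(N\otimes_RU)\ge\mu_R(N)\mu_R(U)=(\rank U)\,\rme(R)\mu_R(N). \qedhere
\]
\end{proof}

\subsection{Examples without Ulrich modules}
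In this subsection $\Bbbk=\CC$. All our examples are double covers of cones. We fix the following data:
\begin{itemize}
\item[$\cdot$] A smooth projective variety $X$ of dimension $d-1\ge1$.
\item[$\cdot$] An ample, base point free divisor $H$ such that $|H|$ maps $X$ birationally onto its image.
\item[$\cdot$] A divisor $L$ with $\rmH^0(L)=0$ and $\rmH^0(L+H)\neq0$.
\item[$\cdot$] A finite sum $g=g_1+g_2+\cdots$ with $g_j\in\rmH^0(jH-2L)$ and $g_1\ne0$.
\end{itemize}
We put
\[
\Gamma=\bigoplus_{i\ge0}\rmH^0(iH),\qquad N=\bigoplus_{i\ge1}\rmH^0(L+iH).
\]
We make $\Gamma\oplus N$ into a commutative $\Gamma$-algebra by declaring the product of $u\in N_i$ and $u'\in N_{i'}$ to be $guu'\in\bigoplus_{j\ge1}\Gamma_{i+i'+j}$. Let $R$ be the completion of this algebra at $\Gamma_+\oplus N$. It has dimension $d$.

Choose $x_1,\dots,x_d\in\Gamma_1$ without common zeros on $X$. Then $\Gamma$ is finite over $P=\CC[x_1,\dots,x_d]$. Put $J=(x_1,\dots,x_d)R$. The elements of $\Gamma_i$ are integral over $J^i$, and squares of elements of $N$ lie in $\Gamma_{\ge3}$. Hence $J$ is a minimal reduction of $\fkm$.

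The following obstruction is a variant of \cite[Theorem~3.1]{IMWZ}. The comparison of degrees at the end of the proof is taken from there. The difference is that we allow the cover to be branched away from the vertex.

\begin{prop}\label{obstruction}
If $L\cdot H^{d-2}>0$, then $R$ has no Ulrich module.
\end{prop}

\begin{proof}
Suppose that $M$ is an Ulrich module. Then $\fkm^lM=J^lM$ for all $l$, and $\gr M=\bigoplus_l\fkm^lM/\fkm^{l+1}M$ is a free $P$-module generated in degree zero. For $v\in M$, let $\nu(v)$ be the $\fkm$-adic order of $v$.

The domain $\Gamma'=\CC[\Gamma_1]$ acts on $\gr M$. Each non-zero element of $\Gamma'$ has a non-zero multiple in $P$, so it acts injectively. This means that
\begin{equation}\label{order}
\nu(av)=\nu(v)+i
\end{equation}
for all non-zero $a\in\Gamma'_i$. By birationality, every homogeneous $a\in\Gamma$ satisfies $sa\in\Gamma'$ for some non-zero homogeneous $s\in\Gamma'$. Hence \eqref{order} holds for all non-zero $a\in\Gamma_i$.

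Fix a non-zero $u_1\in N_1$. For $u\in N_i$, we can similarly write $su=au_1$ with $0\ne s\in\Gamma_j$ and $a\in\Gamma_{i+j-1}$. Since $u_1\in\fkm$, it follows that $\nu(uv)\ge\nu(v)+i$. Thus $\gr M$ is a torsion-free graded $\Gamma$-module, and multiplication induces a homomorphism of degree zero
\[
\psi\colon N\otimes_\Gamma\gr M\longrightarrow\gr M .
\]
If $\psi=0$, then $u_1$ raises $\nu$ by at least two, so its square raises $\nu$ by at least four. But the lowest term of this square is a non-zero element of $\Gamma_3$, which contradicts \eqref{order}. Hence $\psi\ne0$.

Let $\calF$ be the sheaf on $X$ associated with $\gr M$, and let $\pi=(x_1:\dots:x_d)\colon X\to\PP^{d-1}$. Then $\pi_*\calF$ is a trivial bundle. The map $\psi$ gives a non-zero morphism $\calF(L)\to\calF$, whose image $\calI$ has positive rank. Now $\pi_*\calI$ is a subsheaf of $\pi_*\calF$, while $\pi_*(\calI(-L))$ is a quotient of $\pi_*\calF$. Therefore
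\[
\deg\pi_*\calI\le0\le\deg\pi_*(\calI(-L)).
\]
On the other hand, comparing Hilbert polynomials by the Riemann-Roch theorem gives
\[
\deg\pi_*\calI-\deg\pi_*(\calI(-L))=(\rank\calI)\,L\cdot H^{d-2}>0 .
\]
This is a contradiction.
\end{proof}

\begin{ex}[{\cite[Theorem~5.1]{IMWZ}}]
Let $X$ be a smooth plane quartic, $H=K_X$, $L$ a non-effective theta characteristic, and $g=1$. Then $R$ is a Gorenstein normal domain without Ulrich modules. The Hilbert series of $\Gamma/(x_1,x_2)\Gamma$ and $N/(x_1,x_2)N$ are $1+t+t^2+t^3$ and $4t$. So $\rme(R)=8$ and $\codim R=5$, that is, $\rme(R)=\codim R+3$.
\end{ex}

\begin{ex}\label{ex_genus2}
Let $X$ be a curve of genus two, and let $L$ be a non-effective divisor class of degree one. Choose distinct points $p_1,p_2$ such that $H=2L+p_1+p_2$ is not linearly equivalent to $2K_X$. Then $|H|$ is base point free and maps $X$ birationally onto a plane quartic. Let $g=g_1$ be a section with divisor $p_1+p_2$. By Proposition~\ref{obstruction}, $R$ has no Ulrich module.

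The $P$-modules $\Gamma$ and $N$ have depth two, so they are free and $R$ is CM. Away from the vertex, $\Spec(\Gamma\oplus N)$ is a double cover of a smooth surface branched along a smooth curve. Hence $R$ is a normal domain.

For $i\ge1$ we have $\dim\Gamma_i=4i-1$ and $\dim N_i=4i$. So the Hilbert series of $\Gamma/(x_1,x_2)\Gamma$ and $N/(x_1,x_2)N$ are $1+t+2t^2$ and $4t$. In particular, $\Gamma_{\ge3}$ and $N_{\ge2}$ vanish in $R/J$. Extend $x_1,x_2$ to a basis $x_1,x_2,y$ of $\Gamma_1$. Then the square of the maximal ideal of $R/J$ is spanned by $y^2$. This element is non-zero, because the quartic lies on no conic. Therefore $\rme(R)=8=\codim R+2$.
\end{ex}

\begin{ex}\label{ex_fourfold}
Let $D=\CC[x,y,z]/(z^2-xy^2-x^4)$ be the singularity of type $D_5$, with $x,y,z$ of degrees $2,3,4$. Let $T=\bigoplus_l\rmH^0(\PP^2,\calO(3l))$ be the singularity $\frac13(1,1,1)$. We consider the four-dimensional Segre product
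\[
S=\bigoplus_{l\ge0}D_l\otimes T_l .
\]
It is the ring of invariants of $\CC^*$ acting on $D\otimes T$, so it has rational singularities by Boutot's theorem \cite{Bou}. Both $D$ and $T$ are Gorenstein with $a$-invariant $-1$. The canonical module of $S$ is the Segre product of their canonical modules \cite[Theorem~4.3.1]{GW}, so $S$ is Gorenstein. The singularity is isolated, since $\CC^*$ acts freely on the smooth variety $(\Spec D\setminus\{0\})\times(\Spec T\setminus\{0\})$.

Let $X=\PP(\calO(6)\oplus\calO(9))$ be the projective bundle of quotients over $\PP^2$. Let $H$ be its tautological divisor, which is very ample. Let $F$ be the pull-back of a line, and put $L=12F-H$. Then $\rmH^0(L)=0$, and
\[
\Gamma_l=\bigoplus_{i+j=l}x^iy^j\otimes T_{2i+3j},\qquad
N_l=\bigoplus_{i+j=l-1}x^iy^jz\otimes T_{2i+3j+4}.
\]
Hence $S=\Gamma\oplus N$, where the multiplication is given by $g_1=xy^2\in\rmH^0(3H-24F)$ and $g_2=x^4\in\rmH^0(4H-24F)$. We have $F\cdot H^2=6+9=15$ and $H^3=6^2+6\cdot9+9^2=171$. Thus
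\[
L\cdot H^2=12\cdot15-171=9>0 .
\]
By Proposition~\ref{obstruction}, the completion of $S$ at the vertex has no Ulrich module. The same is then true of the local ring of the vertex.
\end{ex}

We summarize these examples.

\begin{thm}\label{thm_sharp}
Over $\CC$, the following hold:
\begin{itemize}
\item[(1)] For each $d\ge2$, some $d$-dimensional CM normal local domain with $\rme(R)=\codim R+2$ has no Ulrich module.
\item[(2)] For each $d\ge4$, some $d$-dimensional rational Gorenstein singularity has no Ulrich module. For $d=4$, the singularity can be chosen to be isolated.
\end{itemize}
\end{thm}

\begin{proof}
Examples~\ref{ex_genus2} and \ref{ex_fourfold} settle the lowest dimensions. Adjoining a variable $t$ preserves the multiplicity, the codimension and the other stated properties. If $M$ were an Ulrich module over $R[[t]]$, then \eqref{criterion} for the reduction $(J,t)$ would show that $M/tM$ is an Ulrich module over $R$. This gives the result in all higher dimensions.
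\end{proof}

\end{document}
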